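\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\begin{document}

\title{Direct correlation function of consistent fundamental-measure theories: a general divergence and a stable functional that avoids it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct correlation function of Santos' self-consistent hard-sphere functional is known to diverge at zero separation. Here it is proved that no finite set of surface measures can cure this for mixtures: unless the equation of state is that of Percus and Yevick, the divergence occurs in states arbitrarily close to uniform. Two additional volume measures do cure it. The resulting functional is self-consistent for all mixtures and profiles. Its direct correlation function is bounded and, in the bulk, exact to first order in the density. With the Carnahan-Starling equation of state, the functional gives the White Bear direct correlation function for the pure fluid and, thanks to a new kernel, is non-negative while retaining dimensional crossover. The kernel uses tensors of rank four, which is shown to be the lowest rank possible.
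\end{abstract}

\maketitle

Santos showed that two consistency conditions fix the bulk free energy of a hard-sphere mixture in Fundamental Measure Theory (FMT) once the equation of state of the pure fluid is chosen\cite{Santos}. Lutsko then found that the accompanying density functional has a direct correlation function (DCF) with a $1/r$ pole, unless it reduces to Percus-Yevick (PY) theory\cite{Lutsko12}. He left open whether Santos' argument could be used without losing the advantages of the established functionals. Hansen-Goos \emph{et al.} later built further solutions of the same scaled-particle equation from Rosenfeld's weighted densities, using the remaining freedom to impose known properties of the pure fluid\cite{HMOR}. The White Bear functionals\cite{WB,WBII} have a finite DCF but are not self-consistent for mixtures.

A second difficulty concerns stability. With tensors of rank two or less, a polynomial functional that respects dimensional crossover can be made explicitly non-negative only by giving up the exact low-density DCF\cite{Lutsko20}, and recent optimizations work within that family\cite{Gul}. The purpose of this paper is to identify the origin of the pole and to construct one functional that is free of both difficulties.

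For species $i$ with radius $R_i$ and local density $\rho_i(\br)$, the DCF follows from the excess free energy as
\begin{equation}
c_{ij}(\br_1,\br_2)=-\frac{\delta^2\beta F_{ex}}{\delta\rho_i(\br_1)\,\delta\rho_j(\br_2)},\qquad \beta F_{ex}=\int\Phi\,d\br ,
\end{equation}
where $\beta=1/k_BT$. In FMT, $\Phi$ is built from the volume and surface densities
\begin{equation}
\eta_i(\br)=\int\Theta(R_i-|\br-\br'|)\rho_i(\br')\,d\br',\qquad s_i(\br,\bu)=R_i^2\rho_i(\br-R_i\bu),
\end{equation}
where $\bu$ is a unit vector. The local packing fraction is $\eta=\sum_i\eta_i$, and $\eta<1$ throughout. A \emph{surface measure} is any quantity
\begin{equation}
n_\alpha(\br)=\sum_i\int p_{\alpha i}(\bu)\,s_i(\br,\bu)\,d\bu
\end{equation}
with continuous $p_{\alpha i}$. Rosenfeld's measures\cite{Rosenfeld} $s$, $n_1$, $n_0$, $\bv$ and $\bv_1$ correspond to $p=1$, $1/4\pi R_i$, $1/4\pi R_i^2$, $\bu$ and $\bu/4\pi R_i$, and tensors of any rank are included. Call a functional \emph{conventional} if $\Phi$ is a function of $\eta$ and finitely many surface measures, three times continuously differentiable near uniform states.

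Santos' self-consistency condition is
\begin{equation}\label{spt}
(1-\eta)\frac{\partial\Phi}{\partial\eta}=n_0-\Phi+\sum_\alpha n_\alpha\frac{\partial\Phi}{\partial n_\alpha},
\end{equation}
where the sum runs over all measures other than $\eta$. In the bulk it equates the pressure to the work per unit volume of inserting a very large sphere. Together with the exact limit of point particles, it leads to the bulk free energy\cite{Santos}
\begin{equation}\label{santos}
\Phi=-n_0\ln(1-\eta)+\frac{n_1s}{1-\eta}\left(1+\frac y2+\Delta(y)\right),\qquad y=\frac{s^2}{12\pi n_1(1-\eta)} .
\end{equation}
Here $\Delta(y)=O(y^2)$ is fixed by the pure fluid, for which $y=\eta/(1-\eta)$, and is taken to be analytic for $y\ge0$. The PY compressibility equation of state has $\Delta=0$, and that of Carnahan and Starling (CS)\cite{CS} has
\begin{equation}\label{cs}
\Delta(y)=\frac13\left(1-\frac y2-\frac{\ln(1+y)}{y}\right).
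\end{equation}

The calculation of Ref.~\cite{Lutsko12} concerns one extension of Eq.~(\ref{santos}) to inhomogeneous systems, evaluated in the uniform state. There the pole can be cancelled by adding vector or tensor terms that vanish in the bulk. The first result is that such a repair cannot survive small perturbations. All proofs are in the Appendix.

\medskip\noindent\textbf{Result 1.} \emph{Take a conventional functional and a uniform state with all $\rho_i>0$. Either $\Phi$ is, near this state, a polynomial in the surface measures at fixed $\eta$, or there are arbitrarily small, smooth, localized perturbations of the density for which some $c_{ii}(\br_1,\br_2)$ diverges as $1/r_{12}$. The divergence occurs near every uniform state in each of the following cases:}

\emph{(a) a binary mixture with $R_1\neq R_2$ whose bulk free energy is Eq.~(\ref{santos}) with $\Delta\neq0$;}

\emph{(b) a pure fluid whose functional obeys Eq.~(\ref{spt}) and for which $y^2\Delta(y)$ is not a polynomial, as is the case for CS.}

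\medskip
Thus no conventional solution of Eq.~(\ref{spt}) can carry the CS equation of state and have a bounded DCF, whatever the rank of its tensors. The result also applies to the non-negative numerator $s^3(1-v^2/s^2)^3$ of Ref.~\cite{RSLT}, whose DCF is finite in the uniform fluid.

The way out is to leave the conventional class. The White Bear functional evaluates its correction to PY with the volume measure $\eta$, and the same can be done with Santos' variable $y$. Introduce two further volume measures and redefine $y$ in terms of them,
\begin{equation}\label{y}
m_k(\br)=\sum_i\frac{\eta_i(\br)}{R_i^k}\quad(k=1,2),\qquad y(\br)=\frac{m_1^2}{m_2\,(1-\eta)},
\end{equation}
with $y=0$ where $\eta=0$. In the bulk this is the $y$ of Eq.~(\ref{santos}). For any profile, the Cauchy-Schwarz inequality gives $0\le y\le\eta/(1-\eta)$, with equality on the right for a pure fluid. The proposed functional is
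\begin{equation}\label{new}
\Phi=-n_0\ln(1-\eta)+\frac{n_1s-\bv_1\cdot\bv}{1-\eta}+\frac{f(y)\,N}{24\pi(1-\eta)^2},\qquad f(y)=1+\frac{2\Delta(y)}{y}.
\end{equation}
The numerator is written in the kernel form of Tarazona and Rosenfeld\cite{TR},
\begin{equation}
N=\int K(\bu_1,\bu_2,\bu_3)\,s(\br,\bu_1)\,s(\br,\bu_2)\,s(\br,\bu_3)\,d\bu_1d\bu_2d\bu_3,\qquad s(\br,\bu)=\sum_is_i(\br,\bu).
\end{equation}
With $t_{ab}=\bu_a\cdot\bu_b$, define
\begin{equation}
S=t_{12}+t_{13}+t_{23},\quad \Pi=(1-t_{12})(1-t_{13})(1-t_{23}),\quad D=[\bu_1\cdot(\bu_2\times\bu_3)]^2 .
\end{equation}
Tarazona's kernel\cite{Tarazona} is $\frac32(\Pi-D)$, which takes both signs. The kernel used here is
\begin{equation}\label{kernel}
K=\frac{3}{46}\left[(5S^2-10S+8)(\Pi-D)+8SD\right].
\end{equation}
It has degree four in each $\bu_a$, so $N$ can be evaluated by convolutions using tensors up to rank four; see Eq.~(\ref{tensor}).

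\medskip\noindent\textbf{Result 2.} \emph{The functional (\ref{new}) has the following properties.}

\emph{(i) It satisfies Eq.~(\ref{spt}) for every mixture and profile, with $m_1$ and $m_2$ included in the sum, and its bulk limit is Eq.~(\ref{santos}).}

\emph{(ii) For any continuous, positive densities, $c_{ij}$ is locally bounded. In any uniform mixture it is exact through first order in the density.}

\emph{(iii) If $f\ge0$, then $\Phi\ge0$ for every mixture and profile. For CS, $f\ge2/3$.}

\emph{(iv) For the pure fluid it gives the exact free energy of one or two point cavities, and the exact hard-rod functional in one dimension.}

\medskip
For the uniform pure fluid of diameter $\sigma$, the DCF vanishes for $x=r/\sigma>1$, and for $x<1$ it is
\begin{equation}\label{result}
c(r)=c_{PY}(r)-\frac32\eta\,h\,x-\frac92\eta^2h'\,(1-x)-\frac34\eta^3h''\,(1-x)^2(2+x),
\end{equation}
where
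\[
h(\eta)=\frac{2}{\eta(1-\eta)}\,\Delta\!\left(\frac{\eta}{1-\eta}\right).
\]
This replaces the divergent expression of Ref.~\cite{Lutsko12} and has no pole for any $\Delta$. For CS it is exactly the White Bear DCF. The expression for mixtures is Eq.~(\ref{cij}).

The two ingredients are independent. If Tarazona's kernel is used in Eq.~(\ref{new}), then (i), (ii) and (iv) still hold. With the CS input, the pure-fluid functional is then the tensor White Bear functional for all profiles, so that functional has an exactly self-consistent extension to mixtures. The new kernel is needed only for (iii), and its rank cannot be lowered.

\medskip\noindent\textbf{Result 3.} \emph{No non-negative kernel of degree three or less in each $\bu_a$, used in Eq.~(\ref{new}), gives the exact DCF to first order in the density.}

\medskip
The conflict between stability and low-density accuracy found at rank two\cite{Lutsko20} therefore persists at rank three and disappears at rank four.

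In summary, the pole found by Lutsko is unavoidable when Santos' nonlinear free energy is expressed through surface measures, and it is removed when the nonlinearity is carried by volume measures. Together with the kernel (\ref{kernel}), this gives a functional that is self-consistent, has the CS equation of state and the White Bear DCF, is bounded below and retains dimensional crossover. Some limitations remain. As in Tarazona's theory, the triplet DCF has integrable singularities and the one-dimensional limit is not exact for unequal radii\cite{Cuesta}. As in Santos' theory, the fourth virial coefficient of a mixture is not polynomial in the composition. The functional has not been tested numerically, and its predictions for freezing remain to be determined.

\appendix

\section*{Appendix: Derivation of the results}

\subsection{The second functional derivative}

Let $\Phi$ depend on the $\eta_i$ and on surface measures, and let subscripts denote its partial derivatives. Write $\Theta_1=\Theta(R_i-|\br-\br_1|)$ and $\delta_1=\delta(R_i-|\br-\br_1|)$, and let $\bu_1$ be the direction of $\br-\br_1$. Define $\Theta_2,\delta_2,\bu_2$ likewise with $R_j$ and $\br_2$. Summing over repeated Greek indices,
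\begin{align}
-c_{ij}&=\int\Big[\Phi_{\eta_i\eta_j}\Theta_1\Theta_2+\Phi_{\alpha\eta_j}p_{\alpha i}(\bu_1)\,\delta_1\Theta_2+\Phi_{\eta_i\alpha}p_{\alpha j}(\bu_2)\,\Theta_1\delta_2+H_{ij}\,\delta_1\delta_2\Big]d\br,\label{general}\\
H_{ij}&=\Phi_{\alpha\beta}\,p_{\alpha i}(\bu_1)\,p_{\beta j}(\bu_2).\notag
\end{align}
The first three terms are bounded whenever the second derivatives of $\Phi$ are. In bipolar coordinates, the last is an integral around the circle on which the two spheres meet,
\begin{equation}\label{circle}
\int H_{ij}\,\delta_1\delta_2\,d\br=\frac{R_iR_j}{r_{12}}\int_0^{2\pi}H_{ij}\,d\varphi,\qquad |R_i-R_j|<r_{12}<R_i+R_j,
\end{equation}
and it vanishes outside this range. On the circle,
\begin{equation}\label{angle}
1-t_{12}=\frac{r_{12}^2-(R_i-R_j)^2}{2R_iR_j}.
\end{equation}

\subsection{Conventional functionals}

Let there be $d$ surface measures, and write $\mathbf p_i(\bu)\in\mathbb R^d$ for the vector with components $p_{\alpha i}(\bu)$. After discarding linearly dependent measures, these vectors span $\mathbb R^d$.

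Fix $i$, and put $R=R_i$ and $\br_2=\br_1+\epsilon\be$ with $|\be|=1$. Equations (\ref{general}) and (\ref{circle}) give
\begin{equation}
J\equiv-\lim_{\epsilon\to0}\epsilon\,c_{ii}=R^2\int_0^{2\pi}\Phi_{\alpha\beta}\big|_{\br(\varphi)}\,p_{\alpha i}(\bu)\,p_{\beta i}(\bu)\,d\varphi,
\end{equation}
where $\bu=\bu(\varphi)$ runs over the great circle perpendicular to $\be$ and $\br(\varphi)=\br_1+R\bu$. Suppose that there is no pole. That is, $J=0$ for all $i$, $\br_1$ and $\be$, and for all smooth, compactly supported perturbations of the uniform state smaller than some fixed bound. We must show that $\Phi$ is a polynomial.

At any such density, the functional derivative of $J$ also vanishes. Suppose the sphere of radius $R$ about a point $\br_3$ cuts the circle $\br(\varphi)$ transversally at two angles $\varphi_\pm$. Near such points $\br_3$ the derivative is a continuous function, and
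\begin{equation}\label{dJ}
0=\frac{\delta J}{\delta\rho_i(\br_3)}=B+R^2\sum_\pm\frac{q(\varphi_\pm)}{|\ell'(\varphi_\pm)|},\qquad q=\Phi_{\alpha\beta\gamma}\,p_{\alpha i}(\bu)\,p_{\beta i}(\bu)\,p_{\gamma i}(\bu').
\end{equation}
Here $\ell(\varphi)$ and $\bu'$ are the length and direction of $\br(\varphi)-\br_3$. The term $B$ comes from the variation of $\eta$ and is bounded uniformly in $\br_3$.

Now choose any point $\br_*$ and unit vectors $\bu_0$ and $\bu_0'\neq\pm\bu_0$. Take $\br_1=\br_*-R\bu_0$, and take $\be$ perpendicular to $\bu_0$ in the plane of $\bu_0$ and $\bu_0'$. Measure $\varphi$ from $\bu_0$, so that $\br(0)=\br_*$. For $\br_3=\br_*-R'\bu_0'$,
\begin{equation}
\ell(\varphi)^2=R'^2+2R\,(R-R'\bu_0\cdot\bu_0')(1-\cos\varphi).
\end{equation}
When $R'$ is slightly below $R$, the equation $\ell=R$ has exactly two roots $\pm\varphi_0$, with equal and nonzero values of $|\ell'|$. Both $\varphi_0$ and $|\ell'|$ tend to zero as $R'\to R$. Multiplying Eq.~(\ref{dJ}) by $|\ell'|$ and taking this limit gives $q=0$ at $\br_*$, for $\bu=\bu_0$ and $\bu'=\bu_0'$. By continuity this also holds for $\bu_0'=\bu_0$. Hence, at the values $(\eta,\mathbf n)$ taken at $\br_*$,
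\begin{equation}\label{third}
\big(\mathbf p_i(\bu)\cdot\nabla_{\mathbf n}\big)^3\Phi=0\qquad\text{for all } i \text{ and }\bu .
\end{equation}

These values fill a neighborhood of the uniform ones. Indeed, the linear map from perturbations to $(\delta\eta,\delta\mathbf n)$ at $\br_*$ is onto $\mathbb R^{1+d}$: a bump close to $\br_*$ changes only $\eta$, while narrow bumps at $\br_*-R_i\bu$, suitably normalized, give images tending to $(0,\mathbf p_i(\bu))$.

Finally, choose a basis of $\mathbb R^d$ from among the $\mathbf p_i(\bu)$. In these coordinates Eq.~(\ref{third}) says that $\Phi$ is at most quadratic in each coordinate separately, on a small box. It is therefore a polynomial in $\mathbf n$ there, which proves the alternative in Result 1.

\subsection{Consequences for the equation of state}

\emph{Case (a).} In a uniform binary mixture with $R_1<R_2$, fix $\eta$ and label the composition by $w=\eta/m_1$, which ranges over $(R_1,R_2)$. The densities, and hence all surface measures, are affine in $1/w$. Moreover,
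\begin{equation}\label{yw}
s=\frac{3\eta}{w},\qquad y=\frac{\eta}{1-\eta}\,\frac{R_1R_2}{w\,(R_1+R_2-w)} .
\end{equation}
The part of Eq.~(\ref{santos}) containing $\Delta$ is $s^3\Delta(y)/[12\pi(1-\eta)^2y]$, and the rest is polynomial in $1/w$. If $\Phi$ is locally polynomial in the surface measures, it follows that
\begin{equation}
\Delta(y)/y=w^3\,C(1/w)
\end{equation}
for some polynomial $C$. This holds near the given composition and so, by analyticity, on all of $(R_1,R_2)$.

By Eq.~(\ref{yw}), the left side is invariant under $w\to R_1+R_2-w$. The rational function on the right must share this symmetry. It has no pole at $w=R_1+R_2$, so it has none at $w=0$, and it is a polynomial of degree at most three. A cubic with this symmetry is an affine function of $w(R_1+R_2-w)$, that is, of $1/y$. Hence $\Delta=a+by$ on an interval, and so everywhere. Since $\Delta=O(y^2)$, this forces $\Delta=0$.

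\emph{Case (b).} Restrict $\Phi$ to isotropic surface densities and write it as $-n_0\ln(1-\eta)+(1-\eta)G(\eta,s)$. Equation (\ref{spt}) becomes $(1-\eta)G_\eta=sG_s$, so that locally $G$ depends only on $z=s/(1-\eta)$. In uniform states $z=3y/R$, and Eq.~(\ref{santos}) gives
\begin{equation}
G=\frac{9}{4\pi R^3}\,y^2\left(1+\frac y2+\Delta(y)\right).
\end{equation}
If $\Phi$ is polynomial in $s$ at fixed $\eta$, then $y^2\Delta(y)$ is a polynomial. For Eq.~(\ref{cs}) it is not. This completes the proof of Result 1.

\subsection{The kernel}

Three properties of $K$ are needed.

\emph{Vanishing at coincidence.} Since $0\le\Pi\le4(1-t_{12})$ and $0\le D\le1-t_{12}^2$, and $K$ is symmetric,
\begin{equation}\label{bound}
|K|\le \mathrm{const}\times(1-t_{ab})\qquad\text{for each pair } a\ne b .
\end{equation}

\emph{Angular average.} Let $\langle\cdot\rangle$ denote the average over $\bu_3$, and put $t=t_{12}$, $g=t_{13}+t_{23}$ and $k=t_{13}t_{23}$. Then $S=t+g$ and $\Pi=(1-t)(1-g+k)$. Terms odd in $\bu_3$ average to zero. The second and fourth moments of a unit vector give
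\begin{gather*}
\langle k\rangle=\frac t3,\qquad\langle g^2\rangle=\frac{2(1+t)}3,\qquad\langle kg^2\rangle=\frac{2(1+t)(1+2t)}{15},\\
\langle D\rangle=\frac{1-t^2}3,\qquad\langle Dg^2\rangle=\frac{2(1+t)(1-t^2)}{15}.
\end{gather*}
It follows that
\begin{align}
\frac{\langle\Pi\rangle}{1-t}&=\frac{3+t}{3}, &\frac{\langle S\Pi\rangle}{1-t}&=\frac{t^2+t-2}{3}, &\frac{\langle S^2\Pi\rangle}{1-t}&=\frac{5t^3-t^2-4t+12}{15},\notag\\
\frac{\langle D\rangle}{1-t}&=\frac{1+t}{3}, &\frac{\langle SD\rangle}{1-t}&=\frac{t^2+t}{3}, &\frac{\langle S^2D\rangle}{1-t}&=\frac{5t^3+7t^2+4t+2}{15}.\label{table}
\end{align}
The average of the bracket in Eq.~(\ref{kernel}), divided by $1-t$, is therefore
\[
\frac{10-8t-8t^2}{3}+\frac{20}{3}+\frac{16}{3}+\frac{8t+8t^2}{3}=\frac{46}{3},
\]
so that
\begin{equation}\label{marginal}
\langle K\rangle=1-t_{12}.
\end{equation}
Tarazona's kernel also satisfies Eqs.~(\ref{bound}) and (\ref{marginal}).

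\emph{Positivity.} Let $\mathbf a=(\bu_2-\bu_1)\times(\bu_3-\bu_1)$ and $\mathbf b=\bu_1+\bu_2+\bu_3$. Using $D=1-t_{12}^2-t_{13}^2-t_{23}^2+2t_{12}t_{13}t_{23}$, one finds
\[
a^2=D+2\Pi,\qquad b^2=3+2S,\qquad(\mathbf a\cdot\mathbf b)^2=9D .
\]
Therefore
\begin{equation}
E\equiv(3+2S)\Pi-(3-S)D=\tfrac12|\mathbf a\times\mathbf b|^2\ge0 ,
\end{equation}
which is Leibniz's classical inequality between the sides and the circumradius of a triangle. Put $P=5S^2-10S+8=5(S-1)^2+3>0$. Then
\begin{align}
\tfrac{46}{3}(3+2S)K&=PE+\left[-3SP+8S(3+2S)\right]D\notag\\
&=PE+S^2(46-15S)\,D .
\end{align}
Since $S\le3$, both terms are non-negative. Thus $K\ge0$ wherever $\mathbf b\neq0$, and by continuity everywhere.

For use in calculations, let $[abc]$ denote $N$ with $K$ replaced by $t_{12}^at_{13}^bt_{23}^c$. This is a full contraction of three of the tensors $\int\bu^{\otimes l}s(\br,\bu)\,d\bu$, of ranks $a+b$, $a+c$ and $b+c$. Expanding Eq.~(\ref{kernel}) gives
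\begin{align}
\tfrac{46}{3}N={}&54[200]+84[110]-69[300]-258[210]-84[111]+15[400]\notag\\
&+90[310]+60[220]+243[211]-45[311]-90[221].\label{tensor}
\end{align}

\subsection{The new functional}

\emph{Self-consistency.} Let $\mathbf n$ now include $m_1$ and $m_2$. Equation (\ref{new}) has the form
\[
\Phi=-n_0\ln(1-\eta)+(1-\eta)\,G\!\left(\frac{\mathbf n}{1-\eta}\right),
\]
and any function of this form satisfies Eq.~(\ref{spt}).

The equation keeps its physical meaning. A uniform species of radius $R\to\infty$ at fixed packing fraction contributes to $\eta$, but only $O(1/R)$ to every other measure, including $m_1$ and $m_2$. So $\partial\Phi/\partial\eta$ is still the insertion work per unit volume. Similarly, a species with $R\to0$ and bounded continuous density $\rho_0$ contributes only to $n_0$, giving the exact term $-\rho_0\ln(1-\eta)$.

In the bulk, $s=3m_1$ and $n_1=3m_2/4\pi$, so the two definitions of $y$ agree. Equation (\ref{marginal}) gives $N=s^3$. The third term of Eq.~(\ref{new}) is then $n_1s\,(y/2+\Delta)/(1-\eta)$, which proves (i).

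\emph{Stability.} The first term of Eq.~(\ref{new}) is non-negative. So is the second, because
\[
n_1s-\bv_1\cdot\bv=\sum_{i,j}\frac{1}{4\pi R_i}\int(1-t_{12})\,s_i(\br,\bu_1)\,s_j(\br,\bu_2)\,d\bu_1d\bu_2 .
\]
The third is non-negative when $f\ge0$, because $K\ge0$. For CS,
\begin{equation}\label{fcs}
f(y)=\frac23+\frac23\,\frac{y-\ln(1+y)}{y^2}\ge\frac23 .
\end{equation}
This proves (iii). In particular, the grand potential is bounded below by that of the ideal gas in the same external field.

\emph{The DCF.} For continuous positive densities, $m_2>0$ and the second derivatives of $\Phi$ are locally bounded. Since $y$ contains no surface measure,
\begin{equation}\label{H}
H_{ij}=\left(\frac1{R_i}+\frac1{R_j}\right)\frac{1-t_{12}}{4\pi(1-\eta)}+\frac{f(y)}{4\pi(1-\eta)^2}\int K(\bu_1,\bu_2,\bu_3)\,s(\br,\bu_3)\,d\bu_3 .
\end{equation}
By Eqs.~(\ref{bound}) and (\ref{angle}), $H_{ij}=O(r_{12}^2)$ on the circle of intersection. The term (\ref{circle}) is therefore $O(r_{12})$, and $c_{ij}$ is locally bounded.

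In a uniform state, the integral in Eq.~(\ref{H}) equals $s\,(1-t_{12})$, and the first variation of $N$ is $3s^2\delta s$. Let $\phi$ be the value of $\Phi$ for isotropic surface densities with totals $s_i$,
\[
\phi=-\ln(1-\eta)\sum_i\frac{s_i}{4\pi R_i^2}+\frac{s}{1-\eta}\sum_i\frac{s_i}{4\pi R_i}+\frac{f(y)\,s^3}{24\pi(1-\eta)^2},
\]
regarded as a function of independent variables $\eta_i$ and $s_i$. Equation (\ref{general}) becomes
\begin{equation}\label{cij}
-c_{ij}(r)=\phi_{\eta_i\eta_j}V_{ij}+\phi_{s_i\eta_j}A_{ij}+\phi_{\eta_is_j}A_{ji}+\phi_{s_is_j}W_{ij},
\end{equation}
evaluated at $s_i=3\eta_i/R_i$. Here $V_{ij}(r)$ is the overlap volume of the two balls, and $A_{ij}(r)$ is the area of sphere $i$ inside ball $j$. The last function is $W_{ij}=\pi[r^2-(R_i-R_j)^2]/r$ for $|R_i-R_j|<r<R_i+R_j$, and zero otherwise.

Rosenfeld's numerator $s^3-3sv^2$ has the same first and second variations as $N$ about a uniform state. For $f=1$, Eq.~(\ref{cij}) is therefore Rosenfeld's DCF. This is the PY solution for mixtures\cite{Rosenfeld,Lebowitz}, which is exact through first order in the density. Since $f-1=O(y)$, the remaining part of $\phi$ is of fourth order in the densities, and its second derivatives are of second order at fixed composition. This proves (ii).

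For the pure fluid, the remaining part is $h(\eta)s^3/24\pi$. Inserting
\[
s=\frac{6\eta}{\sigma},\qquad V=\frac{\pi\sigma^3}{12}(1-x)^2(2+x),\qquad A=\frac{\pi\sigma^2}{2}(1-x),\qquad W=\pi\sigma x
\]
into Eq.~(\ref{cij}) gives Eq.~(\ref{result}). With $y=\eta/(1-\eta)$, Eq.~(\ref{fcs}) reads
\[
f=\frac{2\left[\eta+(1-\eta)^2\ln(1-\eta)\right]}{3\eta^2},
\]
which is the White Bear factor\cite{WB}.

\subsection{Dimensional crossover}

For the pure fluid, the first two terms of Eq.~(\ref{new}) are known to give the exact free energy of one or two point cavities, and the exact functional for densities confined to a line\cite{TR,Tarazona,Lutsko20}. It remains to show that the third term vanishes in these limits. With $\eta$ bounded away from one, it suffices to estimate $\int|N|\,d\br$.

\emph{Cavities.} Let $\rho=O(\epsilon^{-3})$ be supported within $\epsilon$ of one or two fixed points. The sphere of radius $R$ about $\br$ meets each cavity in a patch of diameter $O(\epsilon)$, so $s=O(\epsilon^{-1})$.

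If it meets only one cavity, then $\Pi=O(\epsilon^6)$ and $D=O(\epsilon^4)$. Hence $N=O(\epsilon)$, on a set of volume $O(\epsilon)$. If it meets both, two of any three directions lie in the same patch, and Eq.~(\ref{bound}) gives $K=O(\epsilon^2)$. Hence $N=O(\epsilon^{-1})$, on the intersection of two shells, which has volume $O(\epsilon^2)$. The total is $O(\epsilon)$.

\emph{Line.} Let $\rho=O(\epsilon^{-2})$ be supported within $\epsilon$ of an axis, and let $\br$ lie at distance $R-\zeta$ from that axis.

For $\zeta\ge2\epsilon$, the sphere meets the tube in two patches, each a graph of slope $O(\zeta^{-1/2})$ over the cross section. Each has area $O(\epsilon^2\zeta^{-1/2})$ and diameter $O(\epsilon\zeta^{-1/2})$. Thus $s=O(\zeta^{-1/2})$, $K=O(\epsilon^2/\zeta)$ and $N=O(\epsilon^2\zeta^{-5/2})$.

For $|\zeta|<2\epsilon$, the intersection lies in a strip of width $O(\epsilon)$ and length $O(\epsilon^{1/2})$. Thus $s=O(\epsilon^{-1/2})$, $K=O(\epsilon)$ and $N=O(\epsilon^{-1/2})$. For smaller $\zeta$, $N=0$.

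Integrating over $\zeta$, each range contributes $O(\epsilon^{1/2})$ per unit length. This proves (iv).

\subsection{Kernels of lower rank}

Suppose that a kernel $K\ge0$ of degree at most three in each $\bu_a$ gives the exact first-order DCF. Averaging over permutations, rotations and reflections preserves these properties, so $K$ may be taken to be a symmetric polynomial in the $t_{ab}$.

At first order in the density, the third term of Eq.~(\ref{new}) contributes $sR^2\langle K\rangle/2r$ to $-c(r)$ in the pure fluid, with $t_{12}=1-r^2/2R^2$. The exact result is obtained with Eq.~(\ref{marginal}), so $K$ must satisfy that equation. Being non-negative, $K$ then vanishes whenever $\bu_1=\bu_2$.

The allowed monomials $t_{12}^at_{13}^bt_{23}^c$ have $a+b,\,a+c,\,b+c\le3$. Up to permutation there are eight, with exponents $000$, $100$, $200$, $300$, $110$, $210$, $111$ and $211$. The eight independent functions $1,S,S^2,S^3,\Pi,S\Pi,D,SD$ therefore form a basis of the symmetric kernels. At $\bu_1=\bu_2$ one has $\Pi=D=0$ while $S$ ranges over an interval, so the first four coefficients vanish and
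\[
K=(a_0+a_1S)\,\Pi+(b_0+b_1S)\,D .
\]
By Eq.~(\ref{table}), the $t^2$ and $t$ terms of $\langle K\rangle/(1-t)$ vanish only if $b_1=-a_1$ and $b_0=-a_0$. Hence $K=(a_0+a_1S)(\Pi-D)$.

For each $S\in(0,3)$, the factor $\Pi-D$ takes both signs. It equals $-S(1-S/3)^2<0$ when all $t_{ab}=S/3$. It equals $\Pi>0$ for the coplanar triple $t_{13}=t_{23}=\cos\theta$, $t_{12}=\cos2\theta$, whose value of $S$ covers $(0,3)$ as $\theta$ covers $(0,\pi/2)$. Non-negativity thus forces $a_0+a_1S=0$ on $(0,3)$. Then $K=0$, contradicting Eq.~(\ref{marginal}). This proves Result 3.

\begin{thebibliography}{99}
\bibitem{Santos} A. Santos, Phys. Rev. E \textbf{86}, 040102(R) (2012).
\bibitem{Lutsko12} J. F. Lutsko, \emph{Direct correlation function from the consistent fundamental-measure free energies for hard-sphere mixtures}, arXiv:1211.0796 (2012).
\bibitem{HMOR} H. Hansen-Goos, M. Mortazavifar, M. Oettel, and R. Roth, Phys. Rev. E \textbf{91}, 052121 (2015).
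\bibitem{WB} R. Roth, R. Evans, A. Lang, and G. Kahl, J. Phys.: Condens. Matter \textbf{14}, 12063 (2002); Y.-X. Yu and J. Wu, J. Chem. Phys. \textbf{117}, 10156 (2002).
\bibitem{WBII} H. Hansen-Goos and R. Roth, J. Phys.: Condens. Matter \textbf{18}, 8413 (2006).
\bibitem{Lutsko20} J. F. Lutsko, Phys. Rev. E \textbf{102}, 062137 (2020).
\bibitem{Gul} M. G\"ul, R. Roth, and R. Evans, Phys. Rev. E \textbf{110}, 064115 (2024); arXiv:2604.07050 (2026).
\bibitem{Rosenfeld} Y. Rosenfeld, Phys. Rev. Lett. \textbf{63}, 980 (1989).
\bibitem{CS} N. F. Carnahan and K. E. Starling, J. Chem. Phys. \textbf{51}, 635 (1969).
\bibitem{RSLT} Y. Rosenfeld, M. Schmidt, H. L\"owen, and P. Tarazona, Phys. Rev. E \textbf{55}, 4245 (1997).
\bibitem{TR} P. Tarazona and Y. Rosenfeld, Phys. Rev. E \textbf{55}, R4873 (1997).
\bibitem{Tarazona} P. Tarazona, Phys. Rev. Lett. \textbf{84}, 694 (2000).
\bibitem{Cuesta} J. A. Cuesta, Y. Mart\'inez-Rat\'on, and P. Tarazona, J. Phys.: Condens. Matter \textbf{14}, 11965 (2002).
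\bibitem{Lebowitz} J. L. Lebowitz, Phys. Rev. \textbf{133}, A895 (1964).
\end{thebibliography}

\end{document}
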